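\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spaces on which splitting implies stability]{The spaces on which splitting implies stability of Markovian random products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'\i az and Matias proved that a splitting condition forces the asymptotic stability of Markovian random products on continua in $Y^m$, provided that $Y$ is separable and its nondegenerate connected subsets have interior points. We find the exact hypothesis on $Y$: the conclusion holds for all $m$ if and only if $Y$ contains no infinite dyadic scheme of continua with diameters bounded away from zero. For a locally connected continuum this means that $Y$ is Suslinian. If the condition fails, every random product on a continuum is a factor of a splitting one in $Y^3$. We also determine the worst synchronization time for each $Y$, up to constant factors. In particular, splitting on a continuum in $\mathbb{R}^m$ gives exponential synchronization over every irreducible Markov shift.
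\end{abstract}

\keywords{Asymptotic stability, Markovian random products, splitting condition, Suslinian continua, synchronization}
\subjclass[2020]{37H12, 60J05, 54F15}

\maketitle

\section{Introduction}

A random composition of maps may forget its starting point although none of the maps is a contraction. Dubins and Freedman \cite{DF} found a topological mechanism for this, now called splitting. In this paper we determine the spaces on which that mechanism works, and how fast it works. Let $f_1,\dots,f_k$ be continuous self-maps of a compact metric space $M$, and let $\omega=(\omega_n)_{n\ge0}$ be a stationary Markov chain on $\{1,\dots,k\}$. The associated \emph{Markovian random product} is
\[
\varphi(n,\omega,x)=f^n_\omega(x)=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}(x).
\]
The pairs $(\omega_{n-1},f^n_\omega(x))$ form a Markov chain. One asks whether its law has a limit independent of the initial law (asymptotic stability), and whether the sets $f^n_\omega(M)$ shrink (synchronization).

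We recall the earlier results in order. The paper \cite{DF} proves stability for independent monotone maps of an interval that split, and Bhattacharya and Lee \cite{BL} treat nondecreasing maps in higher dimension. Barnsley, Elton and Hardin \cite{BEH} study Markovian products that contract on average. The work closest to ours is that of D\'\i az and Matias \cite{DM}. They define splitting for arbitrary continuous maps of a compact connected set $M\subset Y^m$, and prove stability over primitive Markov shifts under the hypothesis
\begin{equation}\label{e.DM}
\begin{gathered}
\text{$Y$ is separable, and each of its connected subsets}\\
\text{with more than one point has nonempty interior.}
\end{gathered}
\end{equation}
For $Y=\mathbb{R}$ they also obtain exponential synchronization, assuming that some row of the transition matrix has only positive entries. Matias and Silva \cite{MS} prove exponential synchronization and exponential convergence in the Wasserstein distance for independent monotone maps in $\mathbb{R}^m$. They allow infinite families of maps and noncompact domains, which we do not consider. Local synchronization of circle homeomorphisms, which never split, is proved in \cite{Mal,Mat}.

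Some hypothesis on $Y$ is needed. If $Y$ is the unit square, the maps
\begin{equation}\label{e.square}
f_1(x,y)=(x/3,\,y),\qquad f_2(x,y)=((x+2)/3,\,y)
\end{equation}
split, but they preserve $y$. We show that the only obstruction is the one visible here: an infinite dyadic family of nested continua whose diameters stay away from zero. We call $Y$ \emph{slender} if it has no such family. Theorem~\ref{t.main} states that the stability theorem of \cite{DM} holds for $Y$ \emph{if and only if} $Y$ is slender. Slender spaces include all Suslinian spaces, and also solenoids and the Cantor fan. On any other space splitting is compatible with arbitrary dynamics (Theorem~\ref{t.universal}). This holds even if $Y$ contains no arc, or has no self-maps other than the identity and the constants.

The finite version of the same obstruction governs synchronization. By Theorem~\ref{t.rate}, the worst time needed to reach precision $\eps$ is comparable to the largest depth of a dyadic family of continua of diameter at least $\eps$. As a special case, the assumption on a row of the transition matrix can be deleted from both synchronization theorems of \cite{DM}.

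Our proofs use several known ideas. Passing from the shrinking of the reversed compositions to stability is the principle of Letac \cite{Let}, in the Markovian form of \cite{BEH,DM}. Lemma~\ref{l.rank} extends the estimate, found in \cite{DM,MS}, of the probability that a random image covers a given point. Section~\ref{s.slender} uses a Cantor--Bendixson argument of a kind familiar in continuum theory; see \cite{Ind} for a recent instance. The construction in Section~\ref{s.construction} adapts the device by which Hurewicz \cite{Hur} represented every compact metric space as a monotone image of a compact subset of $\mathbb{R}^3$.

Section~\ref{s.main} contains the definitions and statements. Section~\ref{s.rank} gives the basic probabilistic estimate, and Sections~\ref{s.slender} and~\ref{s.markov} prove stability on slender spaces. Section~\ref{s.construction} proves the converse and completes the proofs of Theorems~\ref{t.main} and~\ref{t.universal}. Synchronization is treated in Section~\ref{s.sync}, and the examples of slender spaces are justified in Section~\ref{s.examples}.

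\section{Main results}\label{s.main}

\subsection{General setting}
Let $E=\{1,\dots,k\}$ with $k\ge2$, and let $\Sigma_k=E^{\mathbb N}$. Throughout, $P=(p_{ij})$ is an irreducible transition matrix, $\bar p=(p_i)$ is its stationary vector, and $\PP$ is the stationary Markov measure on $\Sigma_k$, with expectation $\EE$. The Markov shift is \emph{primitive} if a power of $P$ has only positive entries. We write $\PP^-$ for the stationary Markov measure of the reversed matrix $q_{ij}=p_jp_{ji}/p_i$.

For a word $w=w_0\dots w_{n-1}$ we denote its length by $|w|$ and its cylinder by $[w]$, and we put
\[
F_w=f_{w_0}\circ\dots\circ f_{w_{n-1}}.
\]
The empty word $\varnothing$ is allowed, with $F_\varnothing=\mathrm{id}$. The prefix of length $n$ of $\xi\in\Sigma_k$ is $\xi|n$. A word $w$ is \emph{admissible} if $\PP^-([w])>0$, and a sequence is admissible if all its prefixes are. The word $\omega_{n-1}\dots\omega_0$ has the same law under $\PP$ as $\xi|n$ has under $\PP^-$. Therefore
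\begin{equation}\label{e.reverse}
f^n_\omega \text{ under }\PP\quad\text{and}\quad F_{\xi|n}\text{ under }\PP^-\quad\text{have the same law.}
\end{equation}
As in \cite{DM}, let
\[
I_\xi=\bigcap_{n\ge0}F_{\xi|n}(M),\qquad S_\varphi=\{\xi\in\Sigma_k\colon I_\xi\text{ is a point}\}.
\]
The numbers $\diam F_{\xi|n}(M)$ decrease to $\diam I_\xi$. Thus $\PP^-(S_\varphi)=1$ if and only if $\diam f^n_\omega(M)\to0$ in probability.

The \emph{Markov operator} $T$ acts on probability measures on $\widehat M=E\times M$ by
\[
\int g\,dT\widehat\mu=\int\sum_{j}p_{ij}\,g(j,f_j(x))\,d\widehat\mu(i,x),\qquad g\in C(\widehat M).
\]
Its fixed points are the \emph{stationary measures}. It is \emph{asymptotically stable} if there is a stationary measure to which $T^n\widehat\mu$ converges weakly for every $\widehat\mu$.

A \emph{continuum} is a nonempty compact connected metric space. It is \emph{nondegenerate} if it has more than one point. Given a metric space $Y$, we equip $Y^m$ with the sum metric $d$ and denote the coordinate projections by $\pi_1,\dots,\pi_m$.

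\subsection{The splitting condition and the characterization of stability}

\begin{definition}\label{d.split}
A \emph{test pair} consists of two nonempty admissible words $a,b$ with the same first letter, neither being a prefix of the other. A random product on a compact set $M\subset Y^m$ is \emph{split by $(a,b)$ in direction $s$} if
\begin{equation}\label{e.split}
\pi_s(F_{wa}(M))\cap\pi_s(F_{wb}(M))=\emptyset
\end{equation}
for every word $w$ such that $wa$, or equivalently $wb$, is admissible. It \emph{splits} if in each direction it is split by some test pair. It \emph{splits completely} if $\pi_s(F_v(M))\cap\pi_s(F_w(M))=\emptyset$ for all $s$ and all distinct words $v,w$ of equal length.
\end{definition}

The condition in \cite[Definition 2.1]{DM} asks for a single test pair satisfying \eqref{e.split} for all $s$ and all $w$, admissible or not. It is stronger than splitting in our sense. It follows from complete splitting whenever a test pair exists, which is the case for every primitive shift. We prove the positive results under the weakest of the three conditions, and our counterexamples satisfy the strongest. Hence Theorem~\ref{t.main} also holds with the definition of \cite{DM}.

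\begin{definition}\label{d.scheme}
A \emph{scheme} of depth $n\in\{0,1,\dots,\infty\}$ in $Y$ is a family of nondegenerate continua $K_c\subset Y$, indexed by the finite binary words with $|c|\le n$, such that
\[
K_{c0}\cup K_{c1}\subset K_c\quad\text{and}\quad K_{c0}\cap K_{c1}=\emptyset\qquad\text{whenever }|c|<n.
\]
It is \emph{$\eps$-thick} if $\diam K_c\ge\eps$ for all $c$. The space $Y$ is \emph{slender} if there is no $\eps>0$ for which it contains an $\eps$-thick scheme of infinite depth.
\end{definition}

\begin{mtheorem}[Characterization of stability]\label{t.main}
For a metric space $Y$ the following are equivalent.
\begin{itemize}
\item[(a)] $Y$ is slender.
\item[(b)] For every $m\ge1$, every splitting random product on a continuum $M\subset Y^m$ over an irreducible Markov shift satisfies $\PP^-(S_\varphi)=1$.
\item[(c)] For every $m\ge1$, every splitting random product on a continuum $M\subset Y^m$ over a primitive Markov shift has an asymptotically stable Markov operator.
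\item[(d)] Every completely splitting random product of two maps of a continuum $M\subset Y^3$, chosen by tossing a fair coin, has only one stationary measure.
\end{itemize}
\end{mtheorem}

The implication (d)$\Rightarrow$(a) comes from a stronger statement.

\begin{mtheorem}[Universality]\label{t.universal}
Suppose that $Y$ is not slender. Let $g_1,\dots,g_k$ be arbitrary continuous self-maps of an arbitrary continuum $N$. Then there are a continuum $M\subset Y^3$, continuous maps $f_1,\dots,f_k\colon M\to M$ that split completely, and a continuous surjection $\tau\colon M\to N$ such that $\tau\circ f_i=g_i\circ\tau$ for all $i$.
\end{mtheorem}

\subsection{Synchronization}
Let $D_Y(\eps)\in\{0,1,\dots,\infty\}$ be the supremum of the depths of the finite $\eps$-thick schemes in $Y$, with $D_Y(\eps)=0$ if there is none. Put $\beta=\lceil\log_2k\rceil$.

\begin{mtheorem}[Optimal synchronization time]\label{t.rate}
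Fix an irreducible Markov shift and a test pair $(a,b)$. There is $\lambda\in(0,1)$, depending only on $P$, $|a|$ and $|b|$, such that the following hold for every metric space $Y$, every $\eps>0$ and every $n\ge1$.
\begin{itemize}
\item[(i)] If a random product on a continuum $M\subset Y^m$ is split by $(a,b)$ in direction $s$, then
\[
\PP\big(\diam\pi_s(f^n_\omega(M))\ge\eps\big)\le 2^{D_Y(\eps)+1}\lambda^n.
\]
\item[(ii)] If $n\beta\le D_Y(\eps)$, there is a completely splitting random product on a continuum $M\subset Y^3$ such that $\diam\pi_s(f^j_\omega(M))\ge\eps$ for all $\omega$, all $s$ and all $j\le n$.
\end{itemize}
\end{mtheorem}

Let $t_Y(\eps)$ be the least $n$ for which the probability in (i) is at most $1/2$ for all the random products considered there. The theorem gives
\[
\lfloor D_Y(\eps)/\beta\rfloor\le t_Y(\eps)\le C\,(1+D_Y(\eps)),
\]
with $C$ independent of $Y$ and $\eps$.

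Below, $W_1$ is the Wasserstein distance on $\widehat M$ for the metric $\mathbf 1_{i\ne j}+d(x,y)$.

\begin{corollary}[Exponential synchronization and stability]\label{c.exp}
Let $\varphi$ be a splitting random product on a continuum $M\subset Y^m$ over an irreducible Markov shift.
\begin{itemize}
\item[(i)] If $D_Y(\eps)<\infty$ for all $\eps>0$, then $\diam f^n_\omega(M)\to0$ almost surely.
\item[(ii)] If $D_Y(\eps)=O(\log(1/\eps))$ as $\eps\to0$, there are $C>0$, $q<1$ and an almost surely finite $C(\omega)$ such that, for all $n$,
\[
\EE\diam f^n_\omega(M)\le Cq^n,\qquad \diam f^n_\omega(M)\le C(\omega)q^n.
\]
If the shift is primitive, then also $W_1(T^n\widehat\mu,\widehat\mu_*)\le Cq^n$ for all $\widehat\mu$, where $\widehat\mu_*$ is the stationary measure.
\end{itemize}
Conversely, if for a given shift the bound $\EE\diam f^n_\omega(M)\le Cq^n$ holds with the same $C$ and $q<1$ for all completely splitting products on continua in $Y^3$, then $D_Y(\eps)=O(\log(1/\eps))$.
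\end{corollary}

One may always replace $Y$ by the compact set $\bigcup_s\pi_s(M)$. A bounded subset of $\mathbb R$ satisfies $2^{D_Y(\eps)}=O(1/\eps)$, so (ii) applies to every continuum $M\subset\mathbb R^m$. This removes the positive row from \cite[Theorem 3]{DM}. The next result removes it from \cite[Theorem 2]{DM}. Here $M$ need not be connected.

\begin{corollary}[Decay of measures]\label{c.measure}
For a splitting random product on a compact set $M\subset Y^m$ over an irreducible Markov shift there is $q<1$ with the following property. For every Borel probability measure $\mu$ on $Y$ and every $s$,
\[
\sup_n\, q^{-n}\mu\big(\pi_s(f^n_\omega(M))\big)<\infty\qquad\text{almost surely.}
\]
\end{corollary}

\subsection{Slender spaces}
A space is \emph{Suslinian} if it contains no uncountable family of pairwise disjoint nondegenerate continua. Every space satisfying \eqref{e.DM} is Suslinian.

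\begin{proposition}\label{p.spaces}
\begin{itemize}
\item[(i)] Suslinian spaces are slender. A locally connected continuum is slender if and only if it is Suslinian.
\item[(ii)] Solenoids, Knaster's buckethandle and the Cantor fan are slender, although they are not Suslinian.
\item[(iii)] A space containing a nondegenerate hereditarily indecomposable continuum is not slender. In particular, slender compact spaces have dimension at most one.
\end{itemize}
\end{proposition}

The argument of \cite{DM} uses \eqref{e.DM} only to obtain a countable set meeting every nondegenerate continuum. It therefore extends to dendrites and to the Sierpi\'nski gasket, but not to the spaces in (ii).

The $2^n$ continua at the last level of a scheme of depth $n$ are pairwise disjoint. So Corollary~\ref{c.exp}(ii) applies whenever the size of a disjoint family of continua of diameter at least $\eps$ is bounded by a polynomial in $1/\eps$. This covers spaces of finite length, since the length of a continuum is at least its diameter. It also covers the gasket of side one, where each continuum of diameter greater than $2^{-j}$ contains one of the $O(3^j)$ vertices of level $j$.

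\begin{remark}\label{r.m}
Repeating a coordinate, one may replace $Y^3$ in Theorems~\ref{t.main} and~\ref{t.universal} by $Y^m$ for any $m\ge3$. It cannot be replaced by $Y$. Indeed, Cook \cite{Cook} constructed a nondegenerate hereditarily indecomposable continuum $Y$ such that every continuous map from a subcontinuum into $Y$ is the inclusion or a constant. This space is not slender. If a product on a subcontinuum were split by $(a,b)$, then $F_a$ would not be the identity, so some $f_i$ would be constant. By irreducibility there is an admissible word $wa$ with $i$ occurring in $w$, and then $F_{wa}=F_{wb}$, contradicting \eqref{e.split}. We do not know whether $Y^2$ always suffices.
\end{remark}

\section{Consequences of splitting: a rank estimate}\label{s.rank}

Fix a test pair $(a,b)$. Let $\kappa$ be the least positive number among the $p_i$ and the $q_{ij}$, and set
\[
L=k-1+\max\{|a|,|b|\},\qquad \lambda=(1-\kappa^L/2)^{1/L}.
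\]

\begin{lemma}\label{l.rank}
Let $r$ be a function from the admissible words to $\{-1,0,\dots,D\}$, where $0\le D<\infty$. Suppose that
\begin{itemize}
\item[(R1)] $r(wv)\le r(w)$ whenever $wv$ is admissible;
\item[(R2)] $\min\{r(wa),r(wb)\}<r(w)$ whenever $wa$ is admissible and $r(w)\ge0$.
\end{itemize}
Then $\PP^-(r(\xi|n)\ge0)\le2^{D+1}\lambda^n$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Put $V(w)=2^{r(w)}$ if $r(w)\ge0$, and $V(w)=0$ otherwise. By (R1), $V$ does not increase when a word is extended.

Let $w$ be admissible. By irreducibility there is a possibly empty word $u$, with $|u|\le k-1$, such that $wua$ and $wub$ are admissible. If $V(wu)=0$, let $v=u$. Otherwise use (R2) to choose $v\in\{ua,ub\}$ with $r(wv)<r(wu)$. In both cases
\[
|v|\le L,\qquad V(wv)\le V(w)/2,\qquad \PP^-([wv])\ge\kappa^L\,\PP^-([w]).
\]
Hence the conditional expectation of $V(\xi|(|w|+L))$ given $[w]$ is at most $(1-\kappa^L/2)V(w)=\lambda^LV(w)$. Iterating, and using $\lambda^L\ge1/2$, we get
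\[
\int V(\xi|n)\,d\PP^-(\xi)\le2^D\lambda^{L\lfloor n/L\rfloor}\le2^{D+1}\lambda^n.
\]
Since $V\ge1$ wherever $r\ge0$, the lemma follows.
\end{proof}

Call a set $X$ of admissible sequences \emph{unsplit} if there is no word $w$ such that both $[wa]$ and $[wb]$ meet $X$.

\begin{lemma}\label{l.null}
Every unsplit set is contained in a $\PP^-$-null set.
\end{lemma}

\begin{proof}
Let $r(w)=0$ if $[w]$ meets $X$, and $r(w)=-1$ otherwise. Lemma~\ref{l.rank} applies with $D=0$, and $X\subset\{\xi\colon r(\xi|n)\ge0\}$ for every $n$.
\end{proof}

\section{Consequences of splitting in slender spaces}\label{s.slender}

The following statement depends on $P$ only through the set of admissible words.

\begin{theorem}\label{t.cover}
Let $Y$ be slender, and let a random product on a continuum $M\subset Y^m$ be split by $(a,b)$ in direction $s$. Then the set of admissible $\xi$ for which $\pi_s(I_\xi)$ is not a point is a countable union of unsplit sets.
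\end{theorem}

\begin{proof}
Call a set \emph{small} if it is a countable union of unsplit sets. It suffices to show, for each $\eps>0$, that
\[
X=\{\xi\text{ admissible}\colon\diam\pi_s(I_\xi)\ge\eps\}
\]
is small. Suppose it is not. Remove from $X$ every cylinder whose intersection with $X$ is small, and call the remainder $X^*$. There are countably many cylinders, so $X\setminus X^*$ is small and $X^*\ne\emptyset$.

Let $[v]$ be a cylinder that meets $X^*$. Then $X\cap[v]$ is not small, so neither is $X^*\cap[v]$. In particular $X^*\cap[v]$ is not unsplit, and there is $w$ such that $[wa]$ and $[wb]$ both meet it. The words $wa$ and $wb$ are admissible. Their cylinders are disjoint and both meet $[v]$, so neither contains $[v]$. Thus $wa$ and $wb$ both extend $v$.

We can therefore define words $v(c)$, indexed by binary words $c$, whose cylinders meet $X^*$. Start with $v(\varnothing)=\varnothing$, and let $v(c0)$ and $v(c1)$ be the two extensions of $v(c)$ just obtained. The continua
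\[
K_c=\pi_s(F_{v(c)}(M))
\]
are nested, and $K_{c0}\cap K_{c1}=\emptyset$ by \eqref{e.split}. Each $K_c$ contains $\pi_s(I_\xi)$ for some $\xi\in X$, so $\diam K_c\ge\eps$. This is an infinite $\eps$-thick scheme in $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(b)} in Theorem~\ref{t.main}]
Almost every $\xi$ is admissible. By Theorem~\ref{t.cover} and Lemma~\ref{l.null}, for $\PP^-$-almost every $\xi$ all the projections $\pi_s(I_\xi)$ are points. Then $I_\xi$ is a point.
\end{proof}

\section{Asymptotic stability of the Markov operator}\label{s.markov}

In this section we assume that $\PP^-(S_\varphi)=1$. For $\xi\in S_\varphi$ let $\Pi(\xi)$ be the point of $I_\xi$. The map $\Pi$ is measurable, being the pointwise limit of $\xi\mapsto F_{\xi|n}(x)$ for any $x\in M$. Let $\widehat\mu_*$ be the law of $(\xi_0,\Pi(\xi))$ under $\PP^-$. For $g\in C(\widehat M)$ write $\|g\|$ for the supremum norm and
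\[
\osc_g(t)=\sup\{|g(i,x)-g(i,y)|\colon i\in E,\ d(x,y)\le t\}.
\]

\begin{proposition}\label{p.operator}
Let $\widehat\mu$ be a probability measure on $\widehat M$ with marginal $\nu$ on $E$. For $g\in C(\widehat M)$ and $n\ge\ell\ge1$,
\[
\Big|\int g\,dT^n\widehat\mu-\int g\,d\widehat\mu_*\Big|\le2\,\EE\osc_g\big(\diam f^\ell_\omega(M)\big)+3\|g\|\,\|\nu P^{n-\ell}-\bar p\|_1 .
\]
\end{proposition}

\begin{proof}
Let $(i_j,x_j)_{j\ge0}$ be the Markov chain on $\widehat M$ with initial law $\widehat\mu$, and let $W$ be the random word $i_ni_{n-1}\dots i_{n-\ell+1}$. The law of $W$ is obtained from the law $\nu P^{n-\ell}$ of $i_{n-\ell}$ by a Markov kernel. The same kernel sends $\bar p$ to the law of $\xi|\ell$ under $\PP^-$. So for every function $\psi$ on words of length $\ell$,
\begin{equation}\label{e.tv}
\Big|\mathbf E\,\psi(W)-\int\psi(\xi|\ell)\,d\PP^-\Big|\le\|\psi\|\,\|\nu P^{n-\ell}-\bar p\|_1,
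\end{equation}
where $\mathbf E$ is expectation for the chain. Fix $x\in M$ and put
\[
\psi_1(w)=g(w_0,F_w(x)),\qquad\psi_2(w)=\osc_g(\diam F_w(M)).
\]
Since $x_n\in F_W(M)$ and $\Pi(\xi)\in F_{\xi|\ell}(M)$, we have
\begin{gather*}
\Big|\int g\,dT^n\widehat\mu-\mathbf E\,\psi_1(W)\Big|\le\mathbf E\,\psi_2(W),\\
\Big|\int g\,d\widehat\mu_*-\int\psi_1(\xi|\ell)\,d\PP^-\Big|\le\int\psi_2(\xi|\ell)\,d\PP^-.
\end{gather*}
Now apply \eqref{e.tv} to $\psi_1$ and $\psi_2$, whose norms are at most $\|g\|$ and $2\|g\|$, and use \eqref{e.reverse}.
\end{proof}

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(c)$\Rightarrow$(d)} in Theorem~\ref{t.main}]
Take $\ell=\lceil n/2\rceil$ in Proposition~\ref{p.operator}. The first term tends to zero because $\diam f^\ell_\omega(M)\to0$ in probability. The second tends to zero by the Perron--Frobenius theorem, as $P$ is primitive. Thus $T^n\widehat\mu\to\widehat\mu_*$ for every $\widehat\mu$. Since $T$ is weakly continuous, $\widehat\mu_*$ is stationary. This proves (c). Statement (d) follows, since an asymptotically stable operator has only one fixed point.
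\end{proof}

If $P$ is only irreducible, every stationary measure has marginal $\bar p$, for which the second term vanishes. So $\widehat\mu_*$ is still the unique stationary measure.

\section{Random products with prescribed images}\label{s.construction}

A \emph{$k$-scheme} is a family of nondegenerate continua $K_w\subset Y$, indexed by all words over $E$, such that $K_{w1},\dots,K_{wk}$ are pairwise disjoint subsets of $K_w$ for every $w$. An infinite binary scheme yields a $k$-scheme by \emph{regrouping}: replace the letters of $E$ by $k$ distinct binary words of length $\beta$.

\begin{theorem}\label{t.realize}
Let $(K_w)$ be a $k$-scheme, and let $g_1,\dots,g_k$ be continuous self-maps of a continuum $N$. Assume one of the following.
\begin{itemize}
\item[(T)] There are disjoint compact sets $A,B\subset K_\varnothing$, both meeting every $K_w$.
\item[(S)] $\max_{|w|=n}\diam K_w\to0$ as $n\to\infty$, and $N$ is a point.
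\end{itemize}
Then there are a continuum $M\subset Y^3$, continuous maps $f_i\colon M\to M$ and a continuous surjection $\tau\colon M\to N$ such that $\tau\circ f_i=g_i\circ\tau$ for all $i$, and
\[
\pi_s(F_w(M))=K_w\qquad\text{for all words $w$ and }s=1,2,3.
\]
In particular, the maps $f_i$ split completely.
\end{theorem}

Write $K=K_\varnothing$, $Z_w=K_w\times K_w\times K_w$ and $H=Z_1\times\dots\times Z_k\times N$. Define
\[
H_w=H\ \text{ in case (T)},\qquad H_w=Z_{1w}\times\dots\times Z_{kw}\times N\ \text{ in case (S)}.
\]
In both cases $H_\varnothing=H$, $H_{wj}\subset H_w$, and
\begin{equation}\label{e.target}
Z_{1w}\times\dots\times Z_{kw}\times N\subset H_w.
\end{equation}
We first build a map $G$ from a subset of $K^3$ to $H$ with connected fibres. Its components will be $f_1,\dots,f_k$ and $\tau$. We use twice the Alexandroff--Hausdorff theorem: every nonempty compact metric space is a continuous image of the Cantor set.

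\subsection{A map with connected fibres}

\begin{lemma}\label{l.fibres}
There are a compact set $R\subset K^3$ and a continuous map $G\colon R\to H$ with the following property. For every word $w$ and every $h\in H_w$, the set $G^{-1}(h)\cap Z_w$ is a continuum whose three projections equal $K_w$.
\end{lemma}

\begin{proof}
\emph{Step 1: auxiliary sets.} We construct a compact set $\Lambda\subset K$ and a continuous map $\gamma\colon\Lambda\to H$ such that
\begin{equation}\label{e.gamma}
\gamma(\Lambda_w)=H_w,\qquad\text{where }\Lambda_w=\Lambda\cap K_w.
\end{equation}
We also choose nonempty compact sets $A_w,B_w\subset K_w$ with $A_v\cap B_w=\emptyset$ for all $v,w$.

In case (T), let $\chi\colon K\to[0,1]$ be continuous, equal to $0$ on $A$ and to $1$ on $B$. By connectedness, $\chi(K_w)=[0,1]$ for every $w$. Take a Cantor set $\Omega\subset[0,1]$ and a continuous surjection $\theta\colon\Omega\to H$. Put $\Lambda=\chi^{-1}(\Omega)$, $\gamma=\theta\circ\chi$, $A_w=A\cap K_w$ and $B_w=B\cap K_w$.

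In case (S), the set $K_w\setminus\bigcup_jK_{wj}$ is open in $K_w$, and it is nonempty because $K_w$ is connected. As $K_w$ has no isolated points, this set contains a Cantor set $\Omega_w$. The sets $\Omega_w$ are pairwise disjoint. Let $A_w,B_w$ be two different singletons in $\Omega_w$, and define $\gamma$ on $\Omega_w$ as any continuous surjection onto $H_w$. For $\xi\in\Sigma_k$, let $x_\xi$ and $h_\xi$ be the only points of $\bigcap_nK_{\xi|n}$ and $\bigcap_nH_{\xi|n}$, and put $\gamma(x_\xi)=h_\xi$. The domain of $\gamma$ is the compact set
\[
\Lambda=\bigcup_w\Omega_w\cup\{x_\xi\colon\xi\in\Sigma_k\}=\bigcap_{n\ge0}\Big(\bigcup_{|v|<n}\Omega_v\cup\bigcup_{|w|=n}K_w\Big).
\]
The set $\Lambda_w$ consists of the $\Omega_v$ with $v$ extending or equal to $w$, and of the $x_\xi$ with $\xi\in[w]$. This gives \eqref{e.gamma}. For each $n$, the sets $\Omega_v$ with $|v|<n$ and $\Lambda_w$ with $|w|=n$ form a finite partition of $\Lambda$ into compact, hence relatively open, sets. The map $\gamma$ is continuous on each $\Omega_v$, and its oscillation on $\Lambda_w$ is at most $\diam H_w$. Since $\max_{|w|=n}\diam H_w\to0$, the map $\gamma$ is continuous.

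\smallskip
\emph{Step 2: definition of $G$.} Let
\begin{gather*}
R^0=\{(x,x',y)\in\Lambda\times\Lambda\times K\colon\gamma(x)=\gamma(x')\},\\
R^1_v=\Lambda_v\times K_v\times A_v,\qquad R^2_v=K_v\times\Lambda_v\times B_v,
\end{gather*}
and put $R^j=R^0\cup\bigcup_vR^j_v$ for $j=1,2$. These two sets are compact. In case (T) this holds because $R^j_v\subset R^j_\varnothing$. In case (S), a sequence of points $z_n\in R^j_{v_n}$ with $|v_n|\to\infty$ can accumulate only at points $(x_\xi,x_\xi,x_\xi)$, which lie in $R^0$.

Since no $A_v$ meets any $B_w$, we have $R^1\cap R^2=R^0$. Therefore
\[
G(x,x',y)=\begin{cases}\gamma(x)&\text{on }R^1,\\ \gamma(x')&\text{on }R^2\end{cases}
\]
defines a continuous map on the compact set $R=R^1\cup R^2$.

\smallskip
\emph{Step 3: the fibres.} Fix $w$ and $h\in H_w$. Let $\Gamma=G^{-1}(h)\cap Z_w$ and $\Phi=\gamma^{-1}(h)\cap K_w$. By \eqref{e.gamma}, $\Phi\ne\emptyset$. The compact set $\Gamma$ contains
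\[
\Phi\times\Phi\times K_w,\qquad\Phi\times K_w\times A_w,\qquad K_w\times\Phi\times B_w,
\]
so its three projections equal $K_w$.

Fix $x_0\in\Phi$, $y_A\in A_w$ and $y_B\in B_w$. Given $(x,x',y)\in\Phi\times\Phi\times K_w$, consider the four continua
\begin{gather*}
\{x\}\times\{x'\}\times K_w,\qquad\{x\}\times K_w\times\{y_A\},\\
\{x\}\times\{x_0\}\times K_w,\qquad K_w\times\{x_0\}\times\{y_B\}.
\end{gather*}
They lie in $\Gamma$, and each meets the next. The first contains $(x,x',y)$ and the last contains $(x_0,x_0,y_B)$. Thus $\Phi\times\Phi\times K_w$ lies in one component of $\Gamma$.

Any other point $(x,x',y)$ of $\Gamma$ belongs to some $R^1_v$ or $R^2_v$. By symmetry assume the former, so that $x\in\Phi$. The members $K_v$ and $K_w$ of the scheme intersect, so one contains the other and $K_v\cap K_w$ is a continuum. Then $\{x\}\times(K_v\cap K_w)\times\{y\}$ is a continuum in $\Gamma$. It joins $(x,x',y)$ to $(x,x,y)\in\Phi\times\Phi\times K_w$. Hence $\Gamma$ is connected.
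\end{proof}

\subsection{Proof of Theorem~\ref{t.realize}}
Recall that a compact space which maps continuously onto a continuum, with connected fibres, is connected. So Lemma~\ref{l.fibres} gives the following.
\begin{equation}\label{e.lift}
\begin{gathered}
\text{If $J\subset H_w$ is a continuum, then $Z_w\cap G^{-1}(J)$ is a continuum,}\\
\text{its image under $G$ is $J$, and its projections equal $K_w$.}
\end{gathered}
\end{equation}
Write $G=(f_1,\dots,f_k,\tau)$, with $f_i\colon R\to Z_i$ and $\tau\colon R\to N$. For a word $w$ and $t\in N$, define $M^0(w,t)=Z_w$ and
\[
M^{n+1}(w,t)=Z_w\cap G^{-1}\Big(\prod_{i=1}^kM^n(iw,g_i(t))\times\{t\}\Big).
\]
The following four properties hold for all $w$ and $t$, by induction on $n$.
\begin{enumerate}
\item $M^n(w,t)$ is a continuum in $Z_w$. This uses \eqref{e.target} and \eqref{e.lift}.
\item $M^{n+1}(w,t)\subset M^n(w,t)$.
\item $M^n(wj,t)\subset M^n(w,t)$ for every $j\in E$.
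\item The set $\{(z,t)\in K^3\times N\colon z\in M^n(w,t)\}$ is compact. This uses the continuity of $G$ and of the $g_i$.
\end{enumerate}
By (1) and (2), $M(w,t)=\bigcap_nM^n(w,t)$ is a continuum, and
\[
M(w,t)=Z_w\cap G^{-1}\Big(\prod_{i=1}^kM(iw,g_i(t))\times\{t\}\Big).
\]
Applying \eqref{e.lift} once more, we obtain
\begin{equation}\label{e.images}
f_i(M(w,t))=M(iw,g_i(t)),\quad\tau(M(w,t))=\{t\},\quad\pi_s(M(w,t))=K_w.
\end{equation}

Let $M=\bigcup_{t\in N}M(\varnothing,t)\subset R$. This set is compact by (4). The map $\tau$ sends it onto $N$ with the connected fibres $M(\varnothing,t)$, so $M$ is a continuum. By \eqref{e.images} and (3),
\[
f_i(M(\varnothing,t))=M(i,g_i(t))\subset M(\varnothing,g_i(t)).
\]
Hence $f_i(M)\subset M$, and $\tau\circ f_i=g_i\circ\tau$ on $M$. Finally, iterating \eqref{e.images} shows that $F_w(M(\varnothing,t))=M(w,t')$ for some $t'\in N$. Therefore $\pi_s(F_w(M))=K_w$. \qed

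\subsection{Proof of Theorem~\ref{t.universal} and end of the proof of Theorem~\ref{t.main}}
Suppose that $Y$ is not slender. By regrouping we get $\eps>0$ and a $k$-scheme with $\diam K_w\ge\eps$ for all $w$. Cover $K_\varnothing$ by finitely many compact sets of diameter less than $\eps/3$, and list the disjoint pairs of these sets as $(A^1,B^1),\dots,(A^r,B^r)$. Every $K_w$ meets both members of at least one pair.

We claim that there are $v$ and $j$ such that $K_{vw}$ meets both $A^j$ and $B^j$ for all $w$. Otherwise we could choose words $v_1,\dots,v_r$, each extending or equal to the previous one, such that $K_{v_j}$ misses $A^j$ or $B^j$. Then $K_{v_r}$ would miss a member of every pair, which is impossible.

The $k$-scheme $(K_{vw})_w$ satisfies (T) with $A=A^j\cap K_v$ and $B=B^j\cap K_v$. So Theorem~\ref{t.realize} gives Theorem~\ref{t.universal}.

To prove (d)$\Rightarrow$(a), apply Theorem~\ref{t.universal} with $k=2$, $N=[0,1]$ and $g_1=g_2=\mathrm{id}$. Each nonempty compact set $\tau^{-1}(t)$ is invariant under $f_1$ and $f_2$. By the Krylov--Bogolyubov argument, $E\times\tau^{-1}(t)$ carries a stationary measure. Thus there are uncountably many stationary measures with disjoint supports, and (d) fails. \qed

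\section{Synchronization}\label{s.sync}

\subsection{Proof of Theorem~\ref{t.rate}}
Let $\lambda$ be as in Section~\ref{s.rank}. For (i) we may assume that $D_Y(\eps)<\infty$. Write $J_w=\pi_s(F_w(M))$. Put $r(w)=-1$ if $\diam J_w<\eps$. Otherwise let $r(w)$ be the largest depth of an $\eps$-thick scheme contained in the continuum $J_w$. Then $r\le D_Y(\eps)$, and (R1) holds because $J_{wv}\subset J_w$.

To check (R2), suppose that $wa$ is admissible and that $r(wa)$ and $r(wb)$ are both at least $r(w)\ge0$. Then $J_{wa}$ and $J_{wb}$ each contain an $\eps$-thick scheme of depth $r(w)$. By \eqref{e.split} they are disjoint. Placing $J_w$ above the two schemes gives an $\eps$-thick scheme of depth $r(w)+1$ in $J_w$, a contradiction. Now (i) follows from Lemma~\ref{l.rank} and \eqref{e.reverse}.

For (ii), take an $\eps$-thick scheme of depth $n\beta$. By the boundary bumping theorem \cite[Chapter V]{Nad}, a nondegenerate continuum contains two disjoint nondegenerate continua of arbitrarily small diameter. So the scheme extends to an infinite one whose diameters tend to zero uniformly with the level. Regrouping gives a $k$-scheme satisfying (S), with $\diam K_w\ge\eps$ for $|w|\le n$. The maps given by Theorem~\ref{t.realize} satisfy $\pi_s(f^j_\omega(M))=K_{\omega_{j-1}\dots\omega_0}$, which proves (ii). \qed

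\subsection{Proof of Corollary~\ref{c.exp}}
Let $\lambda<1$ be the largest of the constants of Theorem~\ref{t.rate} for the $m$ directions. We use the inequality $\diam X\le\sum_s\diam\pi_s(X)$ for $X\subset Y^m$. Item (i) then follows from Theorem~\ref{t.rate}(i) and the Borel--Cantelli lemma.

In (ii), choose $C_0,\alpha>0$ with $2^{D_Y(\eps)}\le C_0\eps^{-\alpha}$ for $0<\eps\le1$. Then
\[
\EE\diam\pi_s(f^n_\omega(M))\le\eps+2C_0(\diam M)\,\eps^{-\alpha}\lambda^n.
\]
Taking $\eps=q_0^n$ with $q_0=\lambda^{1/(1+\alpha)}$ gives $\EE\diam f^n_\omega(M)=O(q_0^n)$. For $q\in(q_0,1)$, the sum
\[
C(\omega)=\sum_nq^{-n}\diam f^n_\omega(M)
\]
has finite expectation. This yields the almost sure bound.

If $P$ is primitive, $\|\nu P^j-\bar p\|_1$ tends to zero exponentially and uniformly in $\nu$. A $1$-Lipschitz function $g$ on $\widehat M$ that vanishes somewhere satisfies $\osc_g(t)\le t$ and $\|g\|\le1+\diam M$. So Proposition~\ref{p.operator} with $\ell=\lceil n/2\rceil$ gives the bound for $W_1$, after increasing $C$ and $q$.

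For the converse, the construction in Theorem~\ref{t.rate}(ii) shows that $\eps\le Cq^n$ whenever $\beta\le n\beta\le D_Y(\eps)$. This bounds $D_Y(\eps)$ by $O(\log(1/\eps))$. \qed

\subsection{Proof of Corollary~\ref{c.measure}}
Fix $s$ and $y\in Y$. Put $r(w)=0$ if $y\in\pi_s(F_w(M))$, and $r(w)=-1$ otherwise. By \eqref{e.split}, Lemma~\ref{l.rank} applies with $D=0$. Hence $\PP(y\in\pi_s(f^n_\omega(M)))\le2\lambda^n$, where $\lambda$ is again the largest constant over the $m$ directions. Integrating in $y$ gives $\EE\,\mu(\pi_s(f^n_\omega(M)))\le2\lambda^n$. For $q\in(\lambda,1)$ the series $\sum_nq^{-n}\mu(\pi_s(f^n_\omega(M)))$ is thus finite almost surely. \qed

\subsection{Almost sure synchronization can fail}
On a slender space, Theorem~\ref{t.main} gives $\diam f^n_\omega(M)\to0$ in probability. This cannot be improved to almost sure convergence without a further hypothesis, such as that of Corollary~\ref{c.exp}(i).

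\begin{example}
Let $k=2$, $\phi_1(x)=x/3$ and $\phi_2(x)=(x+2)/3$. For a word $w$ of length $n$, let $\ell(w)$ be its number of leading $1$'s, and put
\[
x_w=\phi_{w_0}\circ\dots\circ\phi_{w_{n-1}}(1/2),\qquad t_w=\min\Big\{1,\frac{1+\ell(w)}{\sqrt{\log_2(n+2)}}\Big\}.
\]
The points $x_w$ are distinct. Consider the comb
\[
Y=\big([0,1]\times\{0\}\big)\cup\big(\{0\}\times[0,1]\big)\cup\bigcup_w\big(\{x_w\}\times[0,t_w]\big).
\]
Let $|w|\to\infty$. If $\ell(w)$ stays bounded, then $t_w$, $t_{1w}$ and $t_{2w}$ tend to $0$. If $\ell(w)\to\infty$, then $x_w\to0$, $t_{1w}/t_w\to1$ and $t_{2w}\to0$. It follows that $Y$ is a continuum, and that the formulas
\begin{gather*}
f_i(x,0)=(\phi_i(x),0),\qquad f_i(x_w,y)=(x_{iw},\,y\,t_{iw}/t_w),\\
f_1(0,y)=(0,y),\qquad f_2(0,y)=(2/3,0)
\end{gather*}
define continuous self-maps of $Y$. They split completely, with $m=1$, because they act on the first planar coordinate by $\phi_1$ and $\phi_2$. Every nondegenerate continuum in $Y$ contains a subsegment of one of the countably many segments above. So $Y$ is Suslinian, and hence slender.

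Choose the maps by tossing a fair coin. At time $n$ the orbits of $(1/2,0)$ and $(1/2,1)$ are at distance $t_{\omega_{n-1}\dots\omega_0}$. This equals $1$ whenever $\omega_0\dots\omega_{n-1}$ ends with at least $\sqrt{\log_2(n+2)}$ ones. Almost surely that happens for infinitely many $n$, since the longest run of ones in $n$ tosses is asymptotic to $\log_2n$ \cite{ER}.
\end{example}

\section{Slender spaces}\label{s.examples}

We prove Proposition~\ref{p.spaces}.

(i) The intersections along the branches of an infinite $\eps$-thick scheme are uncountably many disjoint continua of diameter at least $\eps$. So Suslinian spaces are slender.

Now let $Y$ be a locally connected continuum that is not Suslinian. For some $\eps>0$ there is an uncountable disjoint family $\mathcal K$ of continua in $Y$ of diameter at least $\eps$. The Hausdorff metric is separable. After discarding countably many members, we may therefore assume that $\mathcal K$ has no isolated points.

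Suppose that a continuum $K$ contains a member of $\mathcal K$ in its interior. Then it contains two members $J_0,J_1$ in its interior. Choose open sets $U_j\supset J_j$ whose closures are disjoint and contained in $K$. By local connectedness, the component of $U_j$ containing $J_j$ is open. Its closure is a continuum in $K$ that contains $J_j$ in its interior. Starting from $K=Y$ and iterating, we obtain an infinite $\eps$-thick scheme.

(ii) In each of these spaces, at least one of any two disjoint nondegenerate continua is an arc. Indeed, nondegenerate proper subcontinua of a solenoid or of the buckethandle are arcs, and so are those of the Cantor fan that miss the vertex. An infinite thick scheme would thus yield one inside an arc, contrary to (i). On the other hand, each of the three spaces contains the product of a Cantor set and an arc, so it is not Suslinian.

(iii) Let $K$ be an indecomposable continuum with $\diam K>\eps$. It has uncountably many composants, which are dense and pairwise disjoint \cite{Nad}. Any two points of a composant lie in a continuum contained in that composant. Hence $K$ contains two disjoint continua of diameter greater than $\eps$. If $K$ is hereditarily indecomposable, this step can be iterated and gives an infinite $\eps$-thick scheme. The last assertion follows from Bing's theorem \cite{Bing} that every compact metric space of dimension at least two contains a nondegenerate hereditarily indecomposable continuum. \qed

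\end{document}
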